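\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\cone}{\mathrm{int}\,C^1_0(\overline{\Omega})_+}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the threshold theorem for $(p,q)$-Laplace equations with two parameters\footnote{AMS Subject Classifications: 35J62, 35J20, 35P30}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobkov and Tanaka proved that a continuous curve in the $(\alpha,\beta)$ plane is the threshold for positive solvability of the Dirichlet problem for $-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$. We give a short proof of their theorem, together with the properties of the curve and the results on the curve itself. The main step is to minimize, without constraints, a sum of the exponentials of the two homogeneous parts of the energy, and then to rescale the minimizer. This one step replaces both the mountain pass and the Nehari manifold arguments.

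\smallskip
\noindent{\bf keywords}: $(p,q)$-Laplacian, positive solutions, threshold curve, global minimizer, super-solution, Picone inequality
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain of class $C^2$, and let $1<q<p<\infty$. Our subject is the set $\Sp$ of all $(\alpha,\beta)\in\R^2$ for which the problem
\begin{equation*}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega
\end{aligned}
\right.
\tag*{$(GEV;\alpha,\beta)$}
\end{equation*}
has a positive solution. Here $\Delta_r u=\mathrm{div}(|\nabla u|^{r-2}\nabla u)$. We write $\|\cdot\|_r$ for the $L^r(\Omega)$-norm and $t_\pm=\max\{\pm t,0\}$. On $\W=\W(\Omega)$ define
\[
H_\alpha(u)=\|\nabla u\|_p^p-\alpha\|u\|_p^p,\qquad
G_\beta(u)=\|\nabla u\|_q^q-\beta\|u\|_q^q .
\]
These functionals are of class $C^1$, homogeneous of degrees $p$ and $q$, and sequentially weakly lower semicontinuous. A (weak) solution is a function $u\in\W$ with $\frac1pH_\alpha'(u)+\frac1qG_\beta'(u)=0$.

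\smallskip
The set $\Sp$ was described by Bobkov and Tanaka \cite{BT}; see also the survey \cite{MM}. Their proof obtains solutions in different parts of the plane from the theorems of Motreanu and Tanaka \cite{MT}, the mountain pass theorem, global minimization, minimization on the Nehari manifold, and super-solutions. Its estimates rest on four Picone-type inequalities. The picture was refined in \cite{BT18,BT20,BT22}. An abstract Nehari method covering such problems is developed in \cite{FRS}, and fractional and double-phase versions of the theorem appear in \cite{BS,GG}.

The source of the difficulty is that the energy $\frac1pH_\alpha+\frac1qG_\beta$ is unbounded from below once $\alpha$ exceeds the first eigenvalue of $-\Delta_p$. We minimize instead
\begin{equation}\label{eq:Phi}
\Phi(u)=e^{H_\alpha(u)}+k\,e^{G_\beta(u)},\qquad u\in\W,
\end{equation}
with a suitable constant $k>0$. A bound on $\Phi$ bounds $H_\alpha$ and $G_\beta$ from above \emph{separately}, and since $p\ne q$, every critical point of $\Phi$ is a multiple of a solution. The resulting Lemma~\ref{lem:exp} does the work of the first four existence arguments listed above. It requires no constraint, no deformation lemma and no Palais--Smale condition, and only weak convergence in $\W$ occurs in this paper. A second saving is that one estimate, Lemma~\ref{lem:est}, suffices for the whole proof. In particular, the Picone inequality developed in \cite[Appendix~A]{BT} is not needed.

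The results themselves are not new, and several ingredients are borrowed. The conclusions of Lemmas~\ref{lem:exp} and~\ref{lem:near} are known from \cite{BT,BT18}, where the former is reached case by case. Absorbing a multiplier by scaling is classical and underlies the fibering method \cite{DP}. The closest precedent we know for \eqref{eq:Phi} is the global minimization trick of Alves \cite{Alves} for Berestycki--Lions problems; we have not seen \eqref{eq:Phi} itself used before. The truncation in Section~\ref{sec:super} is the standard one, as in \cite{BT}. The estimate of Lemma~\ref{lem:est} also occurs in \cite{BT}, where it is derived from an inequality of Il'yasov \cite{Il} and used to locate the flat part of the curve. Each of these lemmas, and Il'yasov's inequality, is proved below.

\smallskip
Apart from textbook functional analysis, we quote two standard facts, both of which are also used in \cite{BT}. Let $\cone$ be the set of $u\in C^1(\overline\Omega)$ that are positive in $\Omega$, vanish on $\partial\Omega$, and have negative outer normal derivative there. The ratio of any two such functions is bounded in $\Omega$.
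\begin{itemize}
\item[{\bf (F1)}] For $r>1$, the infimum $\lambda_1(r)$ of $\|\nabla u\|_r^r/\|u\|_r^r$ over $W_0^{1,r}\setminus\{0\}$ is attained exactly at the non-zero multiples of a function $\varphi_r\in\cone$, which solves $-\Delta_r\varphi_r=\lambda_1(r)\varphi_r^{r-1}$. No other Dirichlet eigenvalue of $-\Delta_r$ has a non-negative eigenfunction. See \cite{Anane,Lind}, and \cite{L88,PS} for the boundary behaviour.
\item[{\bf (F2)}] Every non-negative solution $u\not\equiv0$ of $(GEV;\alpha,\beta)$ lies in $\cone$. This combines boundedness \cite[Appendix~A]{MMT}, regularity \cite[Theorem~1]{L88}, \cite[p.~320]{L91}, and the strong maximum principle and boundary point lemma \cite[Theorems~5.4.1 and~5.5.1]{PS}.
\end{itemize}

The shape of $\Sp$ depends on the condition
\begin{itemize}
\item[{\bf (LI)}] $\varphi_p$ and $\varphi_q$ are linearly independent.
\end{itemize}
We normalize $\|\varphi_q\|_p=1$ and put $\alpha_*=\|\nabla\varphi_q\|_p^p$. By (F1), $\alpha_*\ge\lambda_1(p)$, and the inequality is strict exactly when (LI) holds. It was shown in \cite{BT18} that (LI) is always true for the problem above. We do not use this, and we treat both alternatives, since (LI) can fail in the presence of weights (see Remark~\ref{rem:weights}).

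\section{Main results}

The following statements are those of \cite{BT}, numbered as in its arXiv version. We begin with three of the four quadrants centred at $(\lambda_1(p),\lambda_1(q))$.

\begin{proposition}\label{prop:non}
Let $\alpha\le\lambda_1(p)$ and $\beta\le\lambda_1(q)$. A non-trivial solution of $(GEV;\alpha,\beta)$ exists if and only if $(\alpha,\beta)=(\lambda_1(p),\lambda_1(q))$ and {\rm (LI)} fails. In that case $\varphi_q$ is a positive solution.
\end{proposition}

\begin{proposition}\label{prop:mixed}
The set $\Sp$ contains
\[
\mathcal Q=\{\alpha>\lambda_1(p),\ \beta<\lambda_1(q)\}\cup\{\alpha<\lambda_1(p),\ \beta>\lambda_1(q)\}.
\]
\end{proposition}

For the remaining quadrant, put
\[
\lambda^*(s)=\sup\{\lambda\in\R:\ (\lambda+s,\lambda)\in\Sp\},\qquad s\in\R,
\]
with $\sup\emptyset=-\infty$, and let
\[
s^*=\lambda_1(p)-\lambda_1(q),\qquad s_+^*=\alpha_*-\lambda_1(q).
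\]
Thus $s^*\le s_+^*$, and (LI) is equivalent to $s^*<s^*_+$.

\begin{proposition}\label{prop:curve}
The function $\lambda^*$ has the following properties:
\begin{itemize}
\item[{\rm (i)}] $\lambda^*(s)<+\infty$ for every $s$;
\item[{\rm (ii)}] $\lambda^*(s)\ge\max\{\lambda_1(q),\lambda_1(p)-s\}$ for every $s$;
\item[{\rm (iii)}] $\lambda^*(s)=\lambda_1(q)$ whenever $s\ge s_+^*$;
\item[{\rm (iv)}] $\lambda^*(s^*)>\lambda_1(q)$, or equivalently $\lambda^*(s^*)+s^*>\lambda_1(p)$, exactly when {\rm (LI)} holds;
\item[{\rm (v)}] $\lambda^*$ is continuous;
\item[{\rm (vi)}] $\lambda^*(s)$ does not increase with $s$, while $\lambda^*(s)+s$ does not decrease.
\end{itemize}
\end{proposition}

Hence $\mathcal C=\{(\lambda^*(s)+s,\lambda^*(s)):s\in\R\}$ is a continuous monotone curve in the quadrant $\{\alpha\ge\lambda_1(p),\ \beta\ge\lambda_1(q)\}$. The two main theorems show that it is the threshold for existence.

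\begin{theorem}\label{thm:dep}
If {\rm (LI)} fails, then $\Sp=\mathcal Q\cup\{(\lambda_1(p),\lambda_1(q))\}$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let {\rm (LI)} hold. Then $(\alpha,\beta)\in\Sp$ in each of the cases
\begin{itemize}
\item[{\rm (i)}] $\beta>\lambda_1(q)$ and $\beta<\lambda^*(\alpha-\beta)$;
\item[{\rm (ii)}] $\alpha>\lambda_1(p)$ and $\beta<\lambda^*(\alpha-\beta)$.
\end{itemize}
If $\beta>\lambda^*(\alpha-\beta)$, then $(\alpha,\beta)\notin\Sp$.
\end{theorem}

The last statement concerns points of $\mathcal C$. It is not needed for the theorems.

\begin{proposition}\label{prop:on}
Let $(\alpha,\beta)=(\lambda^*(s)+s,\lambda^*(s))$.
\begin{itemize}
\item[{\rm (i)}] If $\alpha>\lambda_1(p)$ and $\beta>\lambda_1(q)$, then $(\alpha,\beta)\in\Sp$.
\item[{\rm (ii)}] If $s>s_+^*$, then $(\alpha,\beta)\notin\Sp$.
\end{itemize}
\end{proposition}

Section~\ref{sec:exp} contains the minimization of $\Phi$ and the proofs of Propositions~\ref{prop:non} and~\ref{prop:mixed}. Section~\ref{sec:super} shows that the parameters can be lowered. Proposition~\ref{prop:curve} is proved in Section~\ref{sec:curve}, and the remaining statements in Section~\ref{sec:proofs}. Appendix~\ref{sec:picone} verifies the Picone inequality that we use.

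\section{Existence by minimization. Proofs of Propositions \ref{prop:non} and \ref{prop:mixed}}\label{sec:exp}

\begin{lemma}\label{lem:exp}
Let $\alpha>\lambda_1(p)$ or $\beta>\lambda_1(q)$, and suppose that
\begin{equation}\label{eq:cond}
\max\{H_\alpha(v),G_\beta(v)\}>0\quad\text{for all }v\in\W\setminus\{0\}.
\end{equation}
Then $(\alpha,\beta)\in\Sp$.
\end{lemma}

\begin{proof}
We have $H_\alpha(\varphi_p)<0$ or $G_\beta(\varphi_q)<0$. Since
\[
\Phi(v)-\Phi(0)=\bigl(e^{H_\alpha(v)}-1\bigr)+k\bigl(e^{G_\beta(v)}-1\bigr),
\]
we can fix $k>0$, small in the first case and large in the second, so that $\inf\Phi<\Phi(0)$.

Take a minimizing sequence $\{u_n\}$ for $\Phi$. Replacing $u_n$ by $|u_n|$, we may assume $u_n\ge0$. Both terms of $\Phi$ are positive, so for some constant $C$,
\[
H_\alpha(u_n)\le C\quad\text{and}\quad G_\beta(u_n)\le C .
\]
Suppose that $\|u_n\|_p\to\infty$ along a subsequence, and put $v_n=u_n/\|u_n\|_p$. By homogeneity, $H_\alpha(v_n)\le o(1)$ and $G_\beta(v_n)\le o(1)$. The first inequality bounds $\{v_n\}$ in $\W$. By compactness of the embedding $\W\subset L^p(\Omega)$, a weak subsequential limit $v$ satisfies $\|v\|_p=1$, $H_\alpha(v)\le0$ and $G_\beta(v)\le0$. This contradicts \eqref{eq:cond}.

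Thus $\|u_n\|_p$ is bounded, and so is $\|\nabla u_n\|_p$, because $H_\alpha(u_n)\le C$. Since $\Phi$ is sequentially weakly lower semicontinuous, a weak subsequential limit $u\ge0$ minimizes $\Phi$, and $u\ne0$ by the choice of $k$. The equation $\Phi'(u)=0$ can be written as
\[
\tfrac1pH_\alpha'(u)+\tfrac{\varepsilon}{q}\,G_\beta'(u)=0,
\quad\text{where}\quad\varepsilon=\tfrac{kq}{p}\,e^{G_\beta(u)-H_\alpha(u)}>0 .
\]
Choose $t>0$ with $t^{q-p}=\varepsilon$. Then
\begin{equation}\label{eq:scale}
\tfrac1pH_\alpha'(tu)+\tfrac1qG_\beta'(tu)
=t^{p-1}\Bigl(\tfrac1pH_\alpha'(u)+\tfrac{\varepsilon}{q}\,G_\beta'(u)\Bigr)=0 .
\end{equation}
So $tu$ is a solution, and it is positive by (F2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:non}]
A solution $u$ satisfies $H_\alpha(u)+G_\beta(u)=0$. Both terms are non-negative, so both vanish. If $u\neq0$, then (F1) gives $\alpha=\lambda_1(p)$ and $\beta=\lambda_1(q)$, and $u$ is a multiple of both $\varphi_p$ and $\varphi_q$. Conversely, if (LI) fails, then $\varphi_q$ solves both eigenvalue equations, and hence their sum.
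\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
For $(\alpha,\beta)\in\mathcal Q$, one of $H_\alpha$, $G_\beta$ is positive on all of $\W\setminus\{0\}$. Thus Lemma~\ref{lem:exp} applies.
\end{proof}

To the left of $\alpha_*$, condition \eqref{eq:cond} persists on and slightly above the line $\beta=\lambda_1(q)$.

\begin{lemma}\label{lem:near}
For every $\alpha_0<\alpha_*$ there is $\beta_0>\lambda_1(q)$ such that \eqref{eq:cond} holds whenever $\alpha\le\alpha_0$ and $\beta\le\beta_0$.
\end{lemma}

\begin{proof}
Otherwise there are $v_n$ with $\|v_n\|_p=1$, $H_{\alpha_0}(v_n)\le0$ and $G_{\lambda_1(q)+1/n}(v_n)\le0$. As above, a weak subsequential limit $v\ne0$ satisfies $H_{\alpha_0}(v)\le0$ and $G_{\lambda_1(q)}(v)\le0$. By (F1), $v$ is a multiple of $\varphi_q$. But $H_{\alpha_0}(\varphi_q)=\alpha_*-\alpha_0>0$.
\end{proof}

\section{Super-solutions}\label{sec:super}

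\begin{lemma}\label{lem:lower}
If $(\alpha',\beta')\in\Sp$, $\alpha\le\alpha'$ and $\lambda_1(q)<\beta\le\beta'$, then $(\alpha,\beta)\in\Sp$.
\end{lemma}

\begin{proof}
Let $w$ be a positive solution of $(GEV;\alpha',\beta')$. Put $f(t)=\alpha t^{p-1}+\beta t^{q-1}$ and $g(x,t)=f(\min\{t_+,w(x)\})$. Since $g$ is bounded, the $C^1$ functional
\[
J(u)=\frac1p\|\nabla u\|_p^p+\frac1q\|\nabla u\|_q^q-\intO\int_0^{u(x)}g(x,t)\,dt\,dx
\]
is coercive and sequentially weakly lower semicontinuous on $\W$. It therefore has a minimizer $u$, which solves $-\Delta_pu-\Delta_qu=g(x,u)$. For small $t>0$ we have $t\varphi_q\le w$ by (F2), and
\[
J(t\varphi_q)=\frac{t^p}pH_\alpha(\varphi_q)+\frac{t^q}qG_\beta(\varphi_q)<0,
\]
because $G_\beta(\varphi_q)<0$ and $q<p$. Hence $u\neq0$. Testing with $u_-$ gives $u\ge0$.

Now subtract the equations for $u$ and $w$ and test with $(u-w)_+$. With $A(z)=|z|^{p-2}z+|z|^{q-2}z$, this gives
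\begin{multline*}
\int_{\{u>w\}}\bigl(A(\nabla u)-A(\nabla w)\bigr)\cdot\nabla(u-w)\,dx\\
=\intO\bigl((\alpha-\alpha')w^{p-1}+(\beta-\beta')w^{q-1}\bigr)(u-w)_+\,dx\le0 .
\end{multline*}
As $A$ is strictly monotone, $(u-w)_+=0$. Thus $g(x,u)=f(u)$, and $u$ is a positive solution of $(GEV;\alpha,\beta)$ by (F2).
\end{proof}

\section{Properties of $\lambda^*(s)$}\label{sec:curve}

\begin{lemma}\label{lem:est}
Every positive solution $u$ of $(GEV;\alpha,\beta)$ satisfies
\begin{equation}\label{eq:est}
(\beta-\lambda_1(q))\intO\frac{\varphi_q^p}{u^{p-q}}\,dx\le\alpha_*-\alpha .
\end{equation}
In particular, if $(\alpha,\beta)\in\Sp$ and $\beta>\lambda_1(q)$, then $\alpha<\alpha_*$.
\end{lemma}

\begin{proof}
By (F2), $\varphi_q/u$ is bounded. Hence $\xi=u(\varphi_q/u)^p$ and $\eta=\varphi_q(\varphi_q/u)^{p-q}$ have bounded gradients and tend to zero at $\partial\Omega$, so they belong to $\W$. Test the equation for $u$ with $\xi$, apply Lemma~\ref{lem:picone} with $r=p$ and $r=q$, and then test the equation for $\varphi_q$ with $\eta$:
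\begin{align*}
\alpha+\beta\intO\frac{\varphi_q^p}{u^{p-q}}\,dx
&=\intO\bigl(|\nabla u|^{p-2}+|\nabla u|^{q-2}\bigr)\nabla u\cdot\nabla\xi\,dx\\
&\le\|\nabla\varphi_q\|_p^p+\intO|\nabla\varphi_q|^{q-2}\nabla\varphi_q\cdot\nabla\eta\,dx\\
&=\alpha_*+\lambda_1(q)\intO\frac{\varphi_q^p}{u^{p-q}}\,dx .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
\textbf{Part (i).} Lemma~\ref{lem:est} gives
\begin{equation}\label{eq:upper}
\lambda^*(s)\le\max\{\lambda_1(q),\alpha_*-s\}.
\end{equation}

\noindent\textbf{Parts (ii)--(iv).} Let $s<s_+^*$, and choose $\alpha_0$ with $\lambda_1(q)+s<\alpha_0<\alpha_*$. By Lemmas~\ref{lem:near} and~\ref{lem:exp}, $(\lambda+s,\lambda)\in\Sp$ for all $\lambda>\lambda_1(q)$ close enough to $\lambda_1(q)$. Therefore
\begin{equation}\label{eq:strict}
\lambda^*(s)>\lambda_1(q)\quad\text{for }s<s_+^* .
\end{equation}

If $s\ne s^*$, then $(\lambda+s,\lambda)\in\mathcal Q$ for every $\lambda$ strictly between $\lambda_1(q)$ and $\lambda_1(p)-s$, so (ii) follows from Proposition~\ref{prop:mixed}. For $s=s^*$, it follows from \eqref{eq:strict} if (LI) holds, and from Proposition~\ref{prop:non} if (LI) fails. Now (ii) and \eqref{eq:upper} give (iii). Since (LI) means $s^*<s_+^*$, (iii) and \eqref{eq:strict} give (iv).

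\smallskip
\noindent\textbf{Parts (v) and (vi).} Let $s,s'\in\R$ and $(\mu+s',\mu)\in\Sp$. The number $\lambda=\mu-(s-s')_+$ satisfies $\lambda\le\mu$ and $\lambda+s\le\mu+s'$. Hence $\lambda\le\lambda^*(s)$, by Lemma~\ref{lem:lower} if $\lambda>\lambda_1(q)$ and by (ii) otherwise. Taking the supremum over $\mu$, we get $\lambda^*(s')-\lambda^*(s)\le(s-s')_+$. Used in both orders, this yields
\[
0\le\lambda^*(s_1)-\lambda^*(s_2)\le s_2-s_1\quad\text{for }s_1<s_2,
\]
which proves (v) and (vi).
\end{proof}

\section{Proofs of Theorems \ref{thm:dep}, \ref{thm:main} and Proposition \ref{prop:on}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
In view of Propositions~\ref{prop:non} and~\ref{prop:mixed}, it remains to consider $(\alpha,\beta)\in\Sp$ with $\alpha\ge\lambda_1(p)=\alpha_*$ and $\beta\ge\lambda_1(q)$. The left side of \eqref{eq:est} is then non-negative and the right side is non-positive. Both must vanish, so $(\alpha,\beta)=(\lambda_1(p),\lambda_1(q))$.
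\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion holds by the definition of $\lambda^*$. Let $\beta<\lambda^*(\alpha-\beta)$, so that $(\alpha+\delta,\beta+\delta)\in\Sp$ for some $\delta>0$. If $\beta>\lambda_1(q)$, then $(\alpha,\beta)\in\Sp$ by Lemma~\ref{lem:lower}. Otherwise we are in case (ii), and $\alpha>\lambda_1(p)$. If $\beta<\lambda_1(q)$, Proposition~\ref{prop:mixed} applies. If $\beta=\lambda_1(q)$, then $\alpha+\delta<\alpha_*$ by Lemma~\ref{lem:est}, and Lemmas~\ref{lem:near} and~\ref{lem:exp} give $(\alpha,\beta)\in\Sp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:on}]
\textbf{Part (i).} Take positive solutions $u_n$ for parameters $(\alpha_n,\beta_n)\to(\alpha,\beta)$. Since $\beta>\lambda_1(q)$, the integrals $\intO\varphi_q^pu_n^{q-p}\,dx$ are bounded by \eqref{eq:est}. By Fatou's lemma, no subsequence of $\{u_n\}$ tends to zero almost everywhere. Hence the numbers $\varepsilon_n=\|u_n\|_p^{q-p}$ are bounded. The functions $v_n=u_n/\|u_n\|_p$ solve
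\[
-\Delta_pv_n-\varepsilon_n\Delta_qv_n=f_n:=\alpha_nv_n^{p-1}+\varepsilon_n\beta_nv_n^{q-1},
\]
and testing with $v_n$ bounds them in $\W$. Along a subsequence, $\varepsilon_n\to\varepsilon\ge0$, and $v_n\to v$ weakly in $\W$ and strongly in $L^p(\Omega)$. Then $v\ge0$, $\|v\|_p=1$, and $f_n\to f_\infty:=\alpha v^{p-1}+\varepsilon\beta v^{q-1}$ in $L^{p/(p-1)}(\Omega)$.

Each $v_n$ is a critical point, and hence a minimizer, of the convex functional
\[
J_n(z)=\frac1p\|\nabla z\|_p^p+\frac{\varepsilon_n}q\|\nabla z\|_q^q-\intO f_nz\,dx .
\]
Define $J_\infty$ in the same way from $\varepsilon$ and $f_\infty$. For every $z\in\W$,
\[
J_\infty(v)\le\liminf_{n\to\infty}J_n(v_n)\le\lim_{n\to\infty}J_n(z)=J_\infty(z).
\]
Thus $-\Delta_pv-\varepsilon\Delta_qv=f_\infty$. Since $\alpha>\lambda_1(p)$, (F1) excludes $\varepsilon=0$. By the scaling \eqref{eq:scale} and (F2), $\varepsilon^{1/(q-p)}v$ is a positive solution.

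\smallskip
\noindent\textbf{Part (ii).} By Proposition~\ref{prop:curve}~(iii), $\beta=\lambda_1(q)$ and $\alpha>\alpha_*$. This is incompatible with \eqref{eq:est}.
\end{proof}

\begin{remark}\label{rem:weights}
It is noted in \cite{BT} that the results extend to the right-hand side $\alpha m_p|u|^{p-2}u+\beta m_q|u|^{q-2}u$, where $m_p,m_q\in L^\infty(\Omega)\setminus\{0\}$ are non-negative, and that (LI) may then fail. Our proof covers this case too. Facts (F1) and (F2) remain true, with the weighted eigenpairs in place of $(\lambda_1(r),\varphi_r)$. One inserts the weights in the zero-order terms of all equations and functionals, and normalizes $\intO m_p\varphi_q^p\,dx=1$. The integral in \eqref{eq:est} acquires the factor $m_q$. The sequences $v_n$ are still normalized in the unweighted norm $\|\cdot\|_p$, and the arguments are otherwise the same.
\end{remark}

\appendix
\section{The Picone inequality}\label{sec:picone}

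The following inequality is due to Il'yasov \cite[Lemma~1]{Il}. For $r=p$ its right side is $|\nabla\varphi|^p$, and it becomes the inequality of Allegretto and Huang \cite{AH}.

\begin{lemma}\label{lem:picone}
Let $1<r\le p$, and let $u,\varphi\in C^1(\Omega)$ be positive. Then
\[
|\nabla u|^{r-2}\nabla u\cdot\nabla\Bigl(\frac{\varphi^p}{u^{p-1}}\Bigr)
\le|\nabla\varphi|^{r-2}\nabla\varphi\cdot\nabla\Bigl(\frac{\varphi^{p-r+1}}{u^{p-r}}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $a=\nabla u/u$ and $b=\nabla\varphi/\varphi$. After division by $\varphi^pu^{r-p}$, the claim reads
\[
|a|^r+p\,|a|^{r-2}a\cdot(b-a)\le|b|^r+(p-r)\,|b|^{r-2}b\cdot(b-a).
\]
The convexity of $z\mapsto|z|^r$ gives
\[
|a|^r+r\,|a|^{r-2}a\cdot(b-a)\le|b|^r
\quad\text{and}\quad
|a|^{r-2}a\cdot(b-a)\le|b|^{r-2}b\cdot(b-a).
\]
Add $p-r$ times the second inequality to the first.
\end{proof}

\end{document}
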